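\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\db}{\bar\partial_b}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sE}{\mathsf{E}}

\begin{document}

\title[Eigenvalues of the Kohn Laplacian and Webster curvature]{Eigenvalues of the Kohn Laplacian, volume, and total Webster curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the spectrum of the Kohn Laplacian on a compact, embeddable, strictly pseudoconvex CR manifold depends on the pseudohermitian structure. We prove that the $k$-th positive eigenvalue is bounded by the larger of two quantities: a dimensional multiple of the average Webster scalar curvature, and a Weyl term with asymptotically sharp constant. Both have the optimal order on every such manifold, and we obtain Weyl's law for the Kohn Laplacian on functions. Without the curvature no estimate is possible: for a fixed CR structure, the volume and any finite number of positive eigenvalues, with their multiplicities, can be prescribed at will.
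\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact, connected, strictly pseudoconvex CR manifold of dimension $2n+1\geq 3$. We always assume that $M$ is embeddable into some complex space, which is automatic if $n\geq 2$. A pseudohermitian structure $\theta$ on $M$ determines a volume form $dV_\theta=\theta\wedge(d\theta)^n$, a Webster scalar curvature $R_\theta$, and a Kohn Laplacian $\Box_b=\db^*\db$ on functions. The spectrum of $\Box_b$ consists of zero, whose eigenspace is the infinite-dimensional space of CR functions, and of eigenvalues
\[
0<\lambda_1(\theta)\leq\lambda_2(\theta)\leq\cdots\longrightarrow+\infty
\]
(cf. \cite{kohn,lsw}). Lower bounds for $\lambda_1$ in terms of curvature were obtained in \cite{ccy,lsw}. For instance, $\lambda_1\geq\frac12\min R_\theta$ when $n=1$, by \cite{ccy} and \cite{takeuchi}. Less is known in the other direction. The upper bounds of \cite{lls} concern real hypersurfaces and involve a defining function. An intrinsic bound was found by Dall'Ara and Son \cite{ds}, who showed that
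\begin{equation}\label{e:ds}
\lambda_1(\theta)\leq \overline{R}(\theta):=\frac{1}{\Vol(\theta)}\int_M R_\theta\,dV_\theta
\end{equation}
when $M\subset\mathbb{C}^2$ is a Reinhardt hypersurface with closed generating curve and $\theta$ is its normalized torus-invariant structure. The dependence of $\lambda_k(\theta)$ on $\theta$, and the critical points of these functionals, were studied in \cite{as}. For the sub-Laplacian, Kokarev \cite{kokarev} proved the analogue of Korevaar's theorem \cite{korevaar}: the $k$-th eigenvalue is at most $C(M)(k/\Vol(\theta))^{1/(n+1)}$ for every $\theta$.\medskip

The purpose of this paper is to find out what controls the eigenvalues of $\Box_b$ when both $M$ and $\theta$ are arbitrary. The answer is that the average curvature appearing in \eqref{e:ds} is the right quantity in general, and that the volume alone controls nothing.

Denote by $N_\theta(\lambda)$ the number of eigenvalues in $(0,\lambda]$, and put
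\begin{equation}\label{e:W}
W_n:=\frac{1}{(2\pi)^{n+1}(n+1)!}\sum_{j=1}^\infty\frac{1}{j^{n+1}}\left[\binom{j+n-1}{n-1}+\binom{j-1}{n-1}\right].
\end{equation}
For example, $W_1=1/24$. Our first main result is

\begin{thm}\label{thm:upper}
For every $\eps\in(0,1)$ there are positive constants $A$, depending only on $n$ and $\eps$, and $B$, depending only on the CR manifold $M$ and $\eps$, such that
\begin{equation}\label{e:count}
N_\theta(\lambda)\geq(1-\eps)W_n\Vol(\theta)\,\lambda^{n+1}-A\,\lambda^n\int_MR_\theta\,dV_\theta-B
\end{equation}
for every pseudohermitian structure $\theta$ on $M$ and every $\lambda>0$. Consequently, with other constants $A,B$ of the same kind,
\begin{equation}\label{e:upper}
\lambda_k(\theta)\leq\max\left\{A\,\overline{R}(\theta),\ (1+\eps)\left(\frac{k+B}{W_n\Vol(\theta)}\right)^{\frac1{n+1}}\right\}\qquad\forall k\geq1.
\end{equation}
\end{thm}

Only the signed integral of $R_\theta$ enters. Nothing is assumed about the torsion or the pointwise size of the curvature. If the CR Yamabe constant $Y$ of $M$ is positive, then $\overline R(\theta)\geq Y\Vol(\theta)^{-1/(n+1)}$, and \eqref{e:upper} gives
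\[
\lambda_k(\theta)\leq C(M)\,k^{\frac1{n+1}}\,\overline R(\theta).
\]
If $Y\leq0$, then some $\theta$ has $\overline R(\theta)\leq0$. Thus \eqref{e:ds} holds for all $\theta$, up to a constant factor, exactly when $Y>0$. We do not determine the best value of $A$, and so we do not recover the sharp constant in \eqref{e:ds}. Nevertheless, both terms in \eqref{e:upper} are optimal on every $M$, in the following sense.

\begin{thm}\label{thm:sharp}
\begin{enumerate}
\item For every $\theta$ we have $N_\theta(\lambda)\sim W_n\Vol(\theta)\,\lambda^{n+1}$ as $\lambda\to+\infty$.
\item There are $c,C,\kappa_0>0$, depending on $M$, such that for all $k\geq1$ and $\kappa\geq\kappa_0$
\[
c\left(\kappa+k^{\frac1{n+1}}\right)\leq\sup\left\{\lambda_k(\theta)\colon \Vol(\theta)=1,\ \overline R(\theta)\leq\kappa\right\}\leq C\left(\kappa+k^{\frac1{n+1}}\right).
\]
\end{enumerate}
\end{thm}

Weyl's law is classical for the Kohn Laplacian on $(0,q)$-forms with $0<q<n$, where the operator is hypoelliptic \cite{st,ponge}. On functions it was proved for spheres in \cite{bz,bosch} and for lens spaces in \cite{fan}. The general case is posed as an open problem in \cite{bosch,fan}, and part (1) solves it.

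Part (2) shows that Kokarev's inequality fails for $\Box_b$ on every $M$, including the standard sphere. Our second main result says that there is no relation whatsoever between the volume and finitely many eigenvalues.

\begin{thm}\label{thm:prescribe}
Let $0<\mu_1\leq\cdots\leq\mu_k<\mu$ and $v>0$ be arbitrary. Then the given CR manifold $M$ carries a pseudohermitian structure $\theta$ such that
\[
\lambda_j(\theta)=\mu_j\quad(1\leq j\leq k),\qquad\lambda_{k+1}(\theta)>\mu,\qquad\Vol(\theta)=v.
\]
\end{thm}

For comparison, the Riemannian theorems of Colin de Verdi\`ere \cite{cdv} and Lohkamp \cite{lohkamp} let the conformal class vary, and by \cite{korevaar} this is unavoidable once the volume is prescribed. Within a conformal class, large eigenvalues were constructed for the Hodge Laplacian in \cite{ce} and for the Dirac operator in \cite{aj}, and the low Hodge spectrum in certain degrees was prescribed in \cite{jammes}.\medskip

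We end this introduction with a word on the proofs. The usual test function arguments break down because a function with small energy may be close to a CR function. We therefore test with pairs consisting of a function and a $(0,1)$-form, the form serving to keep the function away from the kernel. Such pairs can be localized. We build them with a trace argument due to Landau \cite{landau}, and cut them off along level sets of the conformal factor, as in Maz'ya's truncation method \cite{mazya}. For Theorem \ref{thm:prescribe}, we concentrate the volume near the boundaries of small analytic discs, so that the low spectrum is governed by $k$ residues and by the Szeg\H{o} kernel of a planar domain. We then conclude with a stability argument in the manner of \cite{cdv}. Large volume comes from a long cylinder, as in \cite{ce,aj}. Its conformal factor is the modulus of a CR function, a device used by Hsiao and Yung \cite{hy}.

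\section{Analysis in a conformal class}

Fix a background structure $\theta_0$. Norms, adjoints and the volume form $dV$ refer to $\theta_0$ unless $\theta$ is indicated. We regard $(0,1)$-forms as sections of the dual of $T^{0,1}M$. In a frame $Z_j$ whose Levi matrix is the identity, $|\db f|^2=\sum_j|\bar Z_jf|^2$, and we put $|\nabla_bf|^2=|\partial_bf|^2+|\db f|^2$. Let $p=2+2/n$. If $\theta=u^{2/n}\theta_0$, then (cf. \cite{jl})
\begin{gather}
dV_\theta=u^p\,dV,\qquad|\alpha|_\theta^2\,dV_\theta=u^2|\alpha|^2\,dV,\label{e:conf}\\
\int_MR_\theta\,dV_\theta=\int_M\left(p|\nabla_bu|^2+R_{\theta_0}u^2\right)dV.\label{e:yamabe}
\end{gather}

Since $M$ is embeddable, the range $\cH$ of $\db$ on $L^2$ functions is closed \cite{kohn}. The partial inverse $G$ of $\Box_b$ is then a Heisenberg pseudodifferential operator of order $-2$ \cite[\S\S24--25]{bg}; see also \cite{hsiao}. Operators of this calculus preserve smoothness and have smooth kernels off the diagonal. They are bounded on $L^2$ if their order is zero, and compact if it is negative. We record the consequences that we need:
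\begin{itemize}
\item The solution operator $K=G\db^*\colon\cH\to L^2(M)$ is compact and has a smooth kernel off the diagonal. Its adjoint $K^*=\db G$ is bounded into the space of forms having one horizontal derivative in $L^2$.
\item Smooth CR functions are dense in $\ker\db$, and smooth forms are dense in the orthogonal complement $\cH^\perp$.
\item $X_1\cdots X_{2m}G^m$ is bounded on $L^2$ for any horizontal vector fields $X_i$.
\end{itemize}

Upper bounds for eigenvalues will come from the Hermitian form
\[
\cQ^\theta_\lambda(f,\beta)=2\Re\langle\db f,\beta\rangle_\theta-\|\db f\|_\theta^2-\lambda^{-1}\|\db^{*_\theta}\beta\|_\theta^2,
\]
defined on pairs of a smooth function and a smooth $(0,1)$-form. Pairs with disjoint supports are orthogonal for this form, and $\cQ^{c\theta}_\lambda=c^n\cQ^\theta_{c\lambda}$ for constants $c>0$.

\begin{lem}\label{lem:pairs}
If $\cQ_\lambda^\theta$ is positive definite on a space of dimension $k$, then $N_\theta(\lambda)\geq k$.
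\end{lem}

\begin{proof}
Otherwise the space contains a nonzero pair $(f,\beta)$ with $f$ orthogonal to all eigenfunctions with eigenvalue in $(0,\lambda]$. The component $f'$ of $f$ orthogonal to the CR functions satisfies $\lambda\|f'\|_\theta^2\leq\|\db f\|_\theta^2$. Hence
\[
2\Re\langle\db f,\beta\rangle_\theta=2\Re\langle f',\db^{*_\theta}\beta\rangle_\theta\leq\|\db f\|_\theta^2+\lambda^{-1}\|\db^{*_\theta}\beta\|_\theta^2,
\]
a contradiction.
\end{proof}

For lower bounds we transfer the problem to the fixed Hilbert space $\cH$. Given continuous weights $\rho\geq0$ and $\sigma>0$, define nonnegative operators on $\cH$ by
\[
\langle\sM_\rho\alpha,\alpha\rangle=\inf_h\int_M|K\alpha-h|^2\rho\,dV,\qquad\langle\sE_\sigma\alpha,\alpha\rangle=\int_M|\alpha|^2\sigma\,dV,
\]
where $h$ ranges over smooth CR functions. Since $\sM_\rho\leq(\max\rho)K^*K$, we may write $\sM_\rho^{1/2}=DK=K^*D^*$ with $\|D\|^2\leq\max\rho$. Therefore
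\begin{equation}\label{e:range}
\sM_\rho^{1/2}\ \text{maps the unit ball into}\ \{K^*f\colon\|f\|^2\leq\max\rho\}.
\end{equation}
Moreover, for $\eta\in\cH$ and any $\nu\in\cH^\perp$,
\begin{equation}\label{e:dual}
\langle\sE_\sigma^{-1}\eta,\eta\rangle=\sup_{\alpha\in\cH}\left(2\Re\langle\eta,\alpha\rangle-\int_M|\alpha|^2\sigma\,dV\right)\leq\int_M|\eta+\nu|^2\sigma^{-1}\,dV.
\end{equation}

\begin{prop}\label{prop:resolvent}
Let $\theta=|g|\,u^{2/n}\theta_0$, where $g$ is a smooth CR function with $\Re g>0$. Then the numbers $1/\lambda_j(\theta)$ are the nonzero eigenvalues, with multiplicity, of
\[
\sM_\rho^{1/2}\sE_\sigma^{-1}\sM_\rho^{1/2},\qquad\rho=u^p,\quad\sigma=u^2/|g|.
\]
\end{prop}

\begin{proof}
The $\lambda_j(\theta)$ are the min-max values of $\|\db f\|_\theta^2/\inf_h\|f-h\|_\theta^2$ on the domain of $\db$ modulo CR functions. Multiplication by $g^{(n+1)/2}$ commutes with $\db$, so $f\mapsto\alpha=\db(g^{(n+1)/2}f)$ identifies this quotient space with $\cH$. By \eqref{e:conf}, the Rayleigh quotient becomes $\langle\sE_\sigma\alpha,\alpha\rangle/\langle\sM_\rho\alpha,\alpha\rangle$. Thus the $1/\lambda_j(\theta)$ are the eigenvalues of $\sE_\sigma^{-1/2}\sM_\rho\sE_\sigma^{-1/2}$, which has the same nonzero eigenvalues as the stated operator.
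\end{proof}

The functions $g$ will be made from a peak function.

\begin{lem}\label{lem:peak}
There are a point $x_0\in M$ and smooth CR functions $z_1,\dots,z_n,w$ on $M$, vanishing at $x_0$, with the following properties. The function $\Re w$ is positive away from $x_0$ and has a nondegenerate minimum at $x_0$, and $(z,\Im w)$ are coordinates near $x_0$. For any choice of $\theta_0$,
\begin{equation}\label{e:hardy}
|\nabla_bw|^2\leq C|w|,\qquad\int_M\frac{dV}{|w|^{n+1}}=+\infty,\qquad\int_M\frac{|K^*f|^2}{|w|}\,dV\leq C\|f\|^2,
\end{equation}
and $1/|w|$ is integrable.
\end{lem}

\begin{proof}
Embed $M$ into the closed unit ball of $\mathbb{C}^N$ so that it touches the sphere at a point $x_0$, and put $w(x)=1-\langle x,x_0\rangle$. Then $2\Re w\geq|x-x_0|^2$ on $M$. For a $(1,0)$ vector field $Z$ we have $Zw=2Z\Re w$. This gives the first inequality in \eqref{e:hardy}, and shows that $dw$ vanishes on the contact hyperplane at $x_0$. On the other hand, $[\bar Z,Z]w=2\bar ZZ\Re w>0$ at $x_0$ if $Z(x_0)\neq0$, so $dw(x_0)\neq0$. Take for $z$ affine functions restricting to complex coordinates on the contact hyperplane at $x_0$.

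In a Darboux chart centered at $x_0$, with values in the Heisenberg group, $|w|$ is now comparable to the square of a homogeneous norm $|\cdot|_{\mathbb H}$. The homogeneous dimension is $2n+2>2$, which gives the two statements on integrability. It also gives Hardy's inequality $\int|\varphi|^2|x|_{\mathbb H}^{-2}\leq C\int|\nabla_b\varphi|^2$ for compactly supported $\varphi$ \cite{ccr}. Apply this to the components of $K^*f$ multiplied by a cutoff function.
\end{proof}

For $s\geq0$ and $\tau>0$ we put
\begin{equation}\label{e:g}
g_{s,\tau}=1+\frac{\tau s}{1+sw}.
\end{equation}
As $\Re w\geq0$, we have $\Re g_{s,\tau}\geq1$. Using also Fatou's lemma and \eqref{e:hardy}, we get
\begin{equation}\label{e:gbounds}
1\leq|g_{s,\tau}|\leq1+\frac{\tau}{|w|},\qquad\lim_{s\to+\infty}\int_M|g_{s,\tau}|^{n+1}dV=+\infty.
\end{equation}

\section{The upper bound for $\lambda_k(\theta)$}

In this section we prove Theorem \ref{thm:upper}. It will follow from the next proposition, which involves only the background structure.

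\begin{prop}\label{prop:scale}
For every $\eps\in(0,1)$ there are $A=A(n,\eps)$ and $\lambda_*=\lambda_*(M,\theta_0,\eps)$ with the following property. If $\lambda\geq\lambda_*$ and $\phi\colon M\to[0,1]$ is smooth, then $\cQ_\lambda^{\theta_0}$ is positive definite on a space of pairs supported in $\operatorname{supp}\phi$, of dimension at least
\[
(1-\eps)^2W_n\lambda^{n+1}\Vol(\{\phi=1\})-A\lambda^n\int_M|\nabla_b\phi|^2\,dV.
\]
\end{prop}

We begin with the Heisenberg group $\mathbb{H}^n=\mathbb{C}^n\times\mathbb{R}$. Its product is $(z,t)(z',t')=(z+z',t+t'+\Im z\cdot\bar z')$, its dilations are $d_r(z,t)=(rz,r^2t)$, and
\[
\Theta=dt+\frac i2\sum_j(z_jd\bar z_j-\bar z_jdz_j),\qquad Z_j=\frac{\partial}{\partial z_j}+\frac i2\bar z_j\frac{\partial}{\partial t},\qquad\Box=-\sum_jZ_j\bar Z_j.
\]
The volume form is $2^nn!$ times the Lebesgue measure. Under the Fourier transform in $t$, with dual variable $\xi$, the operator $\Box$ becomes a Landau Hamiltonian. Its levels are $j\xi$ if $\xi>0$ and $(j+n)|\xi|$ if $\xi<0$, where $j\geq0$. The projection onto the $j$-th level has Lebesgue density $\binom{j+n-1}{n-1}(|\xi|/\pi)^n$ on the diagonal. Integrating in $\xi$, we see that the spectral projection of $\Box$ for an interval $(a,b]$, $a\geq0$, is the convolution with a function $k_{a,b}$ satisfying
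\begin{equation}\label{e:density}
\|k_{a,b}\|^2=k_{a,b}(0)=W_n\left(b^{n+1}-a^{n+1}\right).
\end{equation}
On the range of this projection $|\xi|\leq b$. Hence its elements are smooth, and they satisfy $\|\nabla_bf\|^2\leq C_nb\|f\|^2$.

The left translates of the cube $F=(-\frac12,\frac12)^{2n+1}$ by the lattice $\mathbb{Z}[i]^n\times\mathbb{Z}$ tile $\mathbb{H}^n$.

\begin{lem}\label{lem:model}
For every $\eps\in(0,1)$ there are $\Lambda>0$ and a finite-dimensional space $\mathcal F\subset C_c^\infty(F)$ such that $\dim\mathcal F\geq(1-\eps)W_n\Lambda^{n+1}\Vol(F)$ and $\cQ_\Lambda^\Theta(f,\db f)>0$ for all nonzero $f\in\mathcal F$.
\end{lem}

\begin{proof}
Fix $\delta\in(0,\frac12)$, a cube $F'\Subset F$, and $\chi\in C_c^\infty(F)$ with $0\leq\chi\leq1$ and $\chi=1$ on $F'$. Let $\Pi$ be the spectral projection for $(\delta\Lambda,(1-\delta)\Lambda]$, with kernel $k$, and let $T=\Pi\mathbf 1_{F'}\Pi$. Then $0\leq T\leq1$ and
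\[
\Tr T=\|k\|^2\Vol(F'),\qquad\Tr T^2=\int_{F'}\int_{F'}|k(y^{-1}x)|^2.
\]
By homogeneity, $|k|^2/\|k\|^2$ is an approximate identity as $\Lambda\to+\infty$, so $\Tr(T-T^2)=o(\Tr T)$. The number of eigenvalues of $T$ in $[1-\delta^4,1]$ is at least
\[
\Tr T-\delta^{-4}\Tr(T-T^2)=(1-o(1))\Tr T.
\]
Let $f$ be a unit vector in the span of the corresponding eigenfunctions. Then $\|(1-\chi^2)f\|\leq\delta^2$, $\|\Box f\|\leq\Lambda$ and $\|[\Box,\chi]f\|=O(\sqrt\Lambda)$. Therefore
\begin{align*}
\cQ_\Lambda^\Theta(\chi f,\db(\chi f))&=\langle\Box(\chi f),\chi f\rangle-\Lambda^{-1}\|\Box(\chi f)\|^2\\
&\geq\langle\Box f,f\rangle-\Lambda^{-1}\|\Box f\|^2-\delta^2\Lambda-O(\sqrt\Lambda)\\
&\geq(\delta-2\delta^2)\Lambda-O(\sqrt\Lambda).
\end{align*}
This is positive for large $\Lambda$, and in particular $f\mapsto\chi f$ is injective. By \eqref{e:density}, its image has the required dimension if $\delta$ is small, $F'$ is close to $F$, and $\Lambda$ is large.
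\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:scale}]
Take $\Lambda$ and $\mathcal F$ from Lemma \ref{lem:model}. Consider on $F$ another CR structure with contact form $\Theta$ and unitary frame
\begin{equation}\label{e:frame}
\bar L_j=\bar Z_j+\sum_l\left(p_{jl}\bar Z_l+q_{jl}Z_l\right).
\end{equation}
For $f\in\mathcal F$, let $\beta_f$ be the $(0,1)$-form with $\beta_f(\bar L_j)=\bar Z_jf$. As $\mathcal F$ is finite-dimensional, there is $\eta=\eta(n,\eps)>0$ with the following property. If the $p_{jl},q_{jl}$ and their first horizontal derivatives are bounded by $\eta$, and
\begin{equation}\label{e:good}
\int_F\left((1-\phi)^2+|\nabla_b\phi|^2\right)\leq\eta,
\end{equation}
then the form $\cQ^\Theta_\Lambda$ of the new structure is positive on $(\phi f,\phi\beta_f)$ for all nonzero $f\in\mathcal F$. We take $\eta$ so small that the two Levi metrics agree up to a factor $2$.

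By Darboux's theorem and a linear symplectic change of variables, every point of $M$ is the origin of a chart in which $\theta_0=\Theta$ and there is a frame \eqref{e:frame} with $p_{jl}(0)=q_{jl}(0)=0$. Cover $M$ by such charts $U_1,\dots,U_I$, on which these coefficients are bounded by $\eta$ and have bounded derivatives.

Let $\Sigma=\{\phi=1\}$. We first distribute most of $\Sigma$ among the charts. Fix continuous functions $\psi_i\colon M\to[0,1]$, compactly supported in $U_i$, such that the sets $\{\psi_i=1\}$ cover $M$. Fix also an integer $J\geq I/\eps$. For each $i$ there is $j_i\in\{1,\dots,J\}$ such that $\{j_i-1<J\psi_i<j_i\}$ contains at most a fraction $1/J$ of the volume of $\Sigma$. The compact sets
\[
M_i=\{J\psi_i\geq j_i\}\cap\bigcap_{l<i}\{J\psi_l\leq j_l-1\}\subset U_i
\]
are pairwise disjoint, and they cover all of $\Sigma$ except a fraction at most $\eps$. As $\phi$ varies, only finitely many families $(M_i)$ occur.

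Put $r=(\Lambda/\lambda)^{1/2}$, and let $F^*\supset F$ be a fixed Carnot--Carath\'eodory ball. In the chart $U_i$ consider the tiles $\Delta=d_r(yF)$, with $y$ in the lattice, that meet $M_i$, and their enlargements $\Delta^*=d_r(yF^*)$. Suppose that $\lambda\geq\lambda_*$, with $\lambda_*$ large but independent of $\phi$. Then these enlargements lie in $U_i$, and those belonging to different charts are disjoint. Hence their total overlap is bounded in terms of $n$. Furthermore, the map $x\mapsto d_r(yx)$ pulls $r^{-2}\theta_0$ back to $\Theta$, and it multiplies the horizontal derivatives of $p_{jl},q_{jl}$ by $r$, making them smaller than $\eta$.

Call a tile \emph{good} if the pullback $\tilde\phi$ of $\phi$ satisfies \eqref{e:good}. A good tile $\Delta$ carries a space of pairs of dimension $\dim\mathcal F$, supported in $\Delta\cap\operatorname{supp}\phi$, on which $\cQ_\lambda^{\theta_0}$ is positive definite.

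For a tile that is not good, let $m$ be the mean of $\tilde\phi$ on $F$, let $a$ be the volume of $F\cap\{\tilde\phi=1\}$, and let $e=\int_{F^*}|\nabla_b\tilde\phi|^2$. The Poincar\'e inequality on $\mathbb H^n$ \cite{jerison} gives $\int_F(\tilde\phi-m)^2\leq C_ne$. It follows that
\[
a(1-m)^2\leq C_ne,\qquad\eta<\Vol(F)(1-m)^2+(C_n+1)e.
\]
Multiplying the second inequality by $a\leq\Vol(F)$, we get $\eta a\leq C_n'e$, that is,
\[
\Vol(\Delta\cap\Sigma)\leq C_n''\,\eta^{-1}r^2\int_{\Delta^*}|\nabla_b\phi|^2\,dV.
\]
Summing over these tiles, we find that the number $N$ of good tiles satisfies
\[
Nr^{2n+2}\Vol(F)\geq(1-\eps)\Vol(\Sigma)-C(n,\eps)\,r^2\int_M|\nabla_b\phi|^2\,dV.
\]
The direct sum over the good tiles has dimension $N\dim\mathcal F$, and $\Lambda=r^2\lambda$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Replacing $\theta$ by $\lambda\theta$, we may assume in \eqref{e:count} that $\lambda=1$. Write $\theta=u^{2/n}\theta_0=e^\omega\theta_0$. By \eqref{e:conf},
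\[
\cQ_1^\theta(f,e^{-n\omega}\beta)=2\Re\langle\db f,\beta\rangle-\int_M\left(e^{n\omega}|\db f|^2+e^{-(n+1)\omega}|\db^*\beta|^2\right)dV.
\]
Hence, for a pair supported in $\{s<\omega<s+\eps\}$,
\begin{equation}\label{e:compare}
\cQ_1^\theta\left(e^{-n(s+\eps)}f,e^{-n\omega}\beta\right)\geq e^{-n(s+\eps)}\cQ^{\theta_0}_{\ell(s)}(f,\beta),\qquad\ell(s):=e^{s-n\eps}.
\end{equation}
Choose $\chi\in C_c^\infty((0,\eps))$ with values in $[0,1]$ and equal to $1$ on an interval of length $(1-\eps)\eps$. Put $\phi_s=\chi(\omega-s)$, and define $s_*$ by $\ell(s_*)=\lambda_*$. On the support of $\phi_s$ we have
\[
\ell(s)^{n+1}\geq e^{-(n+1)^2\eps}u^p,\qquad\ell(s)^n|\nabla_b\phi_s|^2\leq4\max|\chi'|^2\,|\nabla_bu|^2.
\]
Let $s$ run through the terms $s\geq s_*$ of a progression $s_0+\eps\mathbb{Z}$. The supports of the $\phi_s$ are then disjoint. We apply Proposition \ref{prop:scale} to each $\phi_s$, with parameter $\ell(s)$, and take the direct sum. By \eqref{e:compare} and Lemma \ref{lem:pairs},
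\[
N_\theta(1)\geq(1-\eps)^2e^{-(n+1)^2\eps}\,W_n\sum_s\int_{\{\phi_s=1\}}u^p\,dV-C(n,\eps)\int_M|\nabla_bu|^2\,dV.
\]
Now average over $s_0\in[0,\eps)$. A point where $\omega\geq s_*+\eps$ belongs to one of the sets $\{\phi_s=1\}$ with probability at least $1-\eps$. The remaining points contribute at most a constant $C(M,\theta_0,\eps)$ to $\int u^p\,dV$. After renaming $\eps$, we obtain
\[
N_\theta(1)\geq\left(1-\frac\eps2\right)W_n\Vol(\theta)-pA\int_M|\nabla_bu|^2\,dV-B',
\]
where $A=A(n,\eps)$ and $B'$ is independent of $\theta$. Since $p>2$, we have $A|R_{\theta_0}|u^2\leq\frac\eps2W_nu^p+B''$, with $B''$ independent of $u$. Together with \eqref{e:yamabe}, this proves \eqref{e:count}.

Finally, let $\eps<\frac12$. If $\lambda\geq A\overline R(\theta)/(\eps W_n)$ and $(1-2\eps)W_n\Vol(\theta)\lambda^{n+1}\geq k+B$, then \eqref{e:count} gives $N_\theta(\lambda)\geq k$. This is \eqref{e:upper}, up to renaming the constants.
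\end{proof}

\section{Sharpness}

In this section we prove Theorem \ref{thm:sharp}.

\begin{proof}[Proof of part (1)]
By \eqref{e:count}, only the upper bound for $N_\theta$ remains to be shown. Take $\theta_0=\theta$. Let $e_\lambda(x)=\sum_{0<\lambda_j\leq\lambda}|f_j(x)|^2$, where the $f_j$ are orthonormal eigenfunctions, so that $N_\theta(\lambda)=\int_Me_\lambda\,dV$.

Let $f$ be a unit vector in the span of these eigenfunctions. Since $f=G^m\Box_b^mf$, we have
\begin{equation}\label{e:derivs}
\|X_1\cdots X_lf\|\leq C\lambda^{l/2}
\end{equation}
for horizontal vector fields $X_i$ and even $l$. The case of odd $l$ follows by integration by parts, as $\lambda\geq\lambda_1$. In a Darboux chart centered at $x$, put $\tilde f=\lambda^{-(n+1)/2}f\circ d_{1/\sqrt\lambda}$. By \eqref{e:derivs}, all horizontal derivatives of $\tilde f$ are bounded in $L^2$, independently of $\lambda$. So $\tilde f$ is locally bounded in $C^\infty$. The bounds are uniform in $x$ if we use left translates of finitely many charts. Since $e_\lambda(x)$ is the maximum of $|f(x)|^2$ over all such $f$, we get
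\begin{equation}\label{e:diag}
e_\lambda(x)\leq C\lambda^{n+1}\qquad\forall x\in M,\ \lambda>0.
\end{equation}

Fix $x$ and $\delta\in(0,1)$, and choose the chart so that the coefficients in \eqref{e:frame} vanish at the origin. For each $\lambda$, let $f$ maximize $|f(x)|$ among unit vectors with spectrum in $(\delta\lambda,\lambda]$. Let $h=\lambda Gf$, so that $\|h\|\leq1/\delta$. The rescaled operators $\lambda^{-1}\Box_b$ converge to $\Box$ as $\lambda\to+\infty$. Along a subsequence of any sequence $\lambda\to+\infty$, the functions $\tilde f$ and $\tilde h$ converge locally smoothly to functions $f_\infty$ and $h_\infty$ on $\mathbb{H}^n$. These have all their horizontal derivatives in $L^2$, and
\[
f_\infty=\Box h_\infty,\qquad\|\Box^mf_\infty\|\leq1\quad\forall m\geq0.
\]
Thus $f_\infty$ lies in the spectral subspace of $\Box$ for $(0,1]$, and \eqref{e:density} gives $|f_\infty(0)|^2\leq W_n$. Combining this with \eqref{e:diag} for $e_{\delta\lambda}$, we obtain
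\[
\limsup_{\lambda\to+\infty}\lambda^{-n-1}e_\lambda(x)\leq W_n+C\delta^{n+1}.
\]
Let $\delta\to0$ and integrate over $M$, using \eqref{e:diag} and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of part (2)]
The upper bound follows from \eqref{e:upper}. For the lower bound, let $g=g_{s,1}$ be as in \eqref{e:g}, and put $\theta_s=|g|\theta_0$. By Proposition \ref{prop:resolvent}, \eqref{e:range}, \eqref{e:dual}, \eqref{e:hardy} and \eqref{e:gbounds},
\[
\frac1{\lambda_1(\theta_s)}\leq\sup_{\|f\|\leq1}\int_M\left(1+\frac1{|w|}\right)|K^*f|^2\,dV\leq C,
\]
uniformly in $s$. The function $h=g-1=s/(1+sw)$ satisfies $|h|\leq|g|$ and $|hw|\leq1$. Hence
\[
|\nabla_bg|^2=|h|^4|\nabla_bw|^2\leq C|h|^4|w|\leq C|g|^3.
\]
For $u=|g|^{n/2}\geq1$ this gives $|\nabla_bu|^2\leq Cu^p$. By \eqref{e:yamabe}, $\overline R(\theta_s)\leq C_1$, with $C_1>0$ independent of $s$.

The number $L_s=\Vol(\theta_s)^{1/(n+1)}$ is continuous in $s$ and tends to $+\infty$, by \eqref{e:gbounds}. The structure $\theta_s/L_s$ has volume one, average curvature at most $C_1L_s$, and first positive eigenvalue at least $L_s/C$. Given $\kappa\geq\kappa_0:=C_1L_0$, choose $s$ with $C_1L_s=\kappa$. This shows that the supremum is at least $c\kappa$. Applying part (1) to $\theta_0/L_0$, we see that it is also at least $ck^{1/(n+1)}$.
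\end{proof}

\section{Prescribing the eigenvalues and the volume}

In this section we prove Theorem \ref{thm:prescribe}. Let $P_0=\operatorname{diag}(1/\mu_1,\dots,1/\mu_k)$. For every Hermitian matrix $P$ near $P_0$, we construct structures for which the operator of Proposition \ref{prop:resolvent} is close to $P\oplus0$, while the volume ranges over a long interval. A topological argument then removes the error.

We use the functions of Lemma \ref{lem:peak}, and put $\zeta=z_1$ and $\pi=(w,z_2,\dots,z_n)\colon M\to\mathbb{C}^n$. Near $x_0$, the function $\Re w$ is strictly convex in the coordinates $(z,\Im w)$. Let $c_0=(a,0,\dots,0)$, with $a>0$ small. For $c$ near $c_0$, the fiber $\Gamma_c=\pi^{-1}(c)$ is then a regular level set close to $x_0$, and $\zeta$ identifies it with the boundary of a smooth convex domain $D_c\subset\mathbb{C}$. These curves foliate a neighborhood of $\Gamma:=\Gamma_{c_0}$. We write $D=D_{c_0}$.

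By the Baouendi--Treves theorem \cite{bt}, there is a neighborhood of $x_0$ on which every smooth CR function on $M$ is a uniform limit of polynomials in $(z,w)$. We may assume that it contains our curves. Hence the closure of the smooth CR functions in $L^2(\Gamma_c,|d\zeta|)$ is the Hardy space $H^2(D_c)$. It also follows that
\begin{equation}\label{e:cauchy}
\oint_\Gamma h\,d\zeta=0\qquad\text{if $h\in L^2(M)$ is CR and is continuous near $\Gamma$.}
\end{equation}
Indeed, any smooth average in $c$ of the integrals over $\Gamma_c$ is continuous on $L^2(M)$, and it vanishes on smooth CR functions.\medskip

\noindent\textit{Step 1: a cone of matrices.} Fix distinct points $\zeta_1,\dots,\zeta_k\in D$, and let $S$ be the Szeg\H{o} kernel of $D$. To an entire function $q$ without zeros we associate the Hermitian matrix $P_q$ given by
\begin{equation}\label{e:Pq}
\langle P_q\xi,\xi\rangle=\sup_\psi\Big|\sum_j\xi_j\,q(\zeta_j)\psi(\zeta_j)\Big|^2=\sum_{i,j}S(\zeta_i,\zeta_j)\,q(\zeta_i)\overline{q(\zeta_j)}\,\xi_i\bar\xi_j,
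\end{equation}
where $\psi$ ranges over polynomials of unit norm in $L^2(\Gamma,|d\zeta|)$. The vectors $(q(\zeta_j))_j$ are dense in $\mathbb{C}^k$. So the closed convex cone generated by the forms \eqref{e:Pq} consists of all forms whose coefficients are the entrywise product of $(S(\zeta_i,\zeta_j))$ with a nonnegative matrix. As $D$ is simply connected, $S$ has no zeros, and it is positive on the diagonal. It follows that $P_0$ is interior to this closed cone, and therefore to the convex cone generated by the $P_q$.

Choose a simplex in the latter cone containing $P_0$ in its interior, and expand its vertices in terms of the $P_q$. We obtain functions $q_1,\dots,q_m$, a closed cube $\mathcal P$ of positive definite matrices centered at $P_0$, and continuous functions $t_l>0$ on $\mathcal P$, such that
\begin{equation}\label{e:cone}
P=\sum_{l=1}^mt_l(P)\,P_{q_l}\qquad\forall P\in\mathcal P.
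\end{equation}
These data are now fixed. We let $\eps>0$ be small, depending on $\mathcal P$ and $\mu$.\medskip

\noindent\textit{Step 2: residues.} Take $r>0$ so small that the closed discs of radius $r$ about the $\zeta_j$ are disjoint and contained in $D$. Put
\[
\Sigma_j=\{x\in M\colon|\zeta(x)-\zeta_j|\leq r\},\qquad\Sigma=\bigcup_j\Sigma_j.
\]
Let $\mathcal X$ and $\mathcal X_j$ be the closed subspaces of $\cH$ consisting of the forms that vanish outside $\Sigma$ and $\Sigma_j$, respectively. The space $\cH$ is stable under multiplication by smooth CR functions. By Runge's theorem, $\mathbf 1_{\Sigma_j}$ is a uniform limit on $\Sigma$ of polynomials in $\zeta$. Hence $\mathcal X$ is the orthogonal sum of the $\mathcal X_j$, and we write $\alpha=\sum_j\alpha_j$ accordingly.

Fix a compact neighborhood $\mathcal N$ of $\Gamma$ disjoint from $\Sigma$. From now on, all the curves $\Gamma_c$ are taken in $\mathcal N$. Since the kernel of $K$ is smooth off the diagonal, $K\colon\mathcal X\to C(\mathcal N)$ is compact. Define a continuous functional on $\mathcal X$ by
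\[
L(\alpha)=\oint_\Gamma K\alpha\,d\zeta.
\]
By \eqref{e:cauchy}, we may replace $K\alpha$ here by any solution of $\db f=\alpha$ that is continuous near $\Gamma$. In particular, $L$ does not depend on $\theta_0$, and
\begin{equation}\label{e:moments}
L(\psi(\zeta)\alpha)=\oint_\Gamma\psi\,K\alpha\,d\zeta\qquad\text{for every entire function $\psi$.}
\end{equation}
The functional $L$ is nonzero on each $\mathcal X_j$. Indeed, let $\chi$ be a smooth function on $\mathbb C$ that vanishes near $\zeta_j$ and equals $1$ outside the $j$-th disc. Then $\alpha=\db\big(\chi(\zeta)/(\zeta-\zeta_j)\big)$ belongs to $\mathcal X_j$, and $L(\alpha)=2\pi i$.

We now multiply $\theta_0$ by a positive function that is a suitable constant on each $\Sigma_j$, so that $L$ has norm one on each $\mathcal X_j$. This is our background structure for the rest of the proof. The formula
\[
U^*\alpha=(L(\alpha_1),\dots,L(\alpha_k))
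\]
then defines the adjoint of an isometry $U\colon\mathbb{C}^k\to\mathcal X$, which we also regard as a map into $\cH$.

For $\alpha\in\mathcal X$, the duality between $H^2(D_c)$ and its orthogonal complement gives
\begin{equation}\label{e:mlc}
m_{l,c}(\alpha):=\inf_h\int_{\Gamma_c}|K\alpha-h|^2|q_l|^2\,|d\zeta|=\sup_\psi\frac{\big|\oint_{\Gamma_c}\psi\,q_l\,K\alpha\,d\zeta\big|^2}{\int_{\Gamma_c}|\psi|^2\,|d\zeta|},
\end{equation}
where $h$ ranges over smooth CR functions and $\psi$ over nonzero polynomials. If $\psi$ has unit norm on $\Gamma$, then the oscillation of $\psi q_l$ on each of our discs is $O(r)$, by Cauchy's estimates. Since $L$ has norm one on $\mathcal X_j$, we get
\[
L(\psi q_l\alpha)=\sum_j\psi(\zeta_j)q_l(\zeta_j)L(\alpha_j)+O(r)\|\alpha\|,
\]
with a constant depending only on the data of Step 1. In view of \eqref{e:Pq}--\eqref{e:mlc}, we may fix $r$ so small that
\begin{equation}\label{e:step2}
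\Big|\sum_lt_l(P)\,m_{l,c_0}(\alpha)-\langle PU^*\alpha,U^*\alpha\rangle\Big|\leq\eps\|\alpha\|^2\qquad\forall\alpha\in\mathcal X,\ P\in\mathcal P.
\end{equation}

\noindent\textit{Step 3: concentrating the volume.} All the quadratic forms on $\mathcal X$ that appear in this step are bounded by a fixed multiple of $\|K\alpha\|_{C(\mathcal N)}^2+\|K\alpha\|^2$. By compactness, their pointwise convergence implies convergence in norm. Convergence is also uniform in $P$. This is because the forms are increasing and homogeneous functions of the weights, and the ratios $t_l(P')/t_l(P)$ are uniformly close to $1$ when $P'$ is close to $P$.

By \eqref{e:mlc}, the function $c\mapsto m_{l,c}(\alpha)$ is both an infimum and a supremum of continuous functions, so it is continuous. We can therefore choose $c_1,\dots,c_m$ near $c_0$, with distinct first coordinates, such that \eqref{e:step2} holds with $m_{l,c_l}$ in place of $m_{l,c_0}$ and $2\eps$ in place of $\eps$.

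Let $\varphi_\delta\geq0$ be a smooth approximate identity on $\mathbb{C}^n$, supported in the ball of radius $\delta$. Define smooth functions $\rho_{l,\delta}\geq0$ on $M$ by
\[
\int_Mf\rho_{l,\delta}\,dV=\int_{\mathbb{C}^n}\left(\int_{\Gamma_c}f\,|q_l|^2\,|d\zeta|\right)\varphi_\delta(c-c_l)\,dc.
\]
Choose a smooth function $\rho_*\geq0$ whose zero set is exactly $\Sigma$, and put
\[
\rho_P=\sum_lt_l(P)\rho_{l,\delta}+\delta\rho_*.
\]
We claim that $\langle\sM_{\rho_P}\alpha,\alpha\rangle\to\sum_lt_l(P)m_{l,c_l}(\alpha)$ for $\alpha\in\mathcal X$ as $\delta\to0$. On the one hand,
\[
\langle\sM_{\rho_P}\alpha,\alpha\rangle\geq\sum_lt_l(P)\int m_{l,c}(\alpha)\,\varphi_\delta(c-c_l)\,dc,
\]
which gives the lower limit. On the other hand, let $h_l$ be almost optimal in the definition of $m_{l,c_l}(\alpha)$. As $w$ takes distinct constant values on the curves $\Gamma_{c_l}$, Lagrange interpolation in $w$ produces a smooth CR function that equals $h_l$ on $\Gamma_{c_l}$ for every $l$. Testing with it gives the upper limit.

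Fix a small $\delta$, and put $\rho=\rho_P+\gamma^p$ with $\gamma\in(0,1)$. As $\gamma\to0$, the form of $\sM_\rho$ decreases to that of $\sM_{\rho_P}$. Let $\Pi$ be the orthogonal projection of $\cH$ onto $\mathcal X$. We conclude that, for all small $\gamma$,
\begin{equation}\label{e:step3}
\|\Pi\sM_\rho\Pi-UPU^*\|\leq4\eps\qquad\forall P\in\mathcal P.
\end{equation}

\noindent\textit{Step 4: the pseudohermitian structures.} For $P\in\mathcal P$ and $s\geq0$, let
\[
\theta_{P,s}=\gamma^2\,|g_{s,\tau}|\,\rho^{\frac1{n+1}}\,\theta_0.
\]
By Proposition \ref{prop:resolvent} and scaling, the numbers $1/\lambda_j(\theta_{P,s})$ are the nonzero eigenvalues of
\[
T_{P,s}=\sM_\rho^{1/2}\sE_\sigma^{-1}\sM_\rho^{1/2},\qquad\sigma^{-1}=|g_{s,\tau}|\left(1+\gamma^{-p}\rho_P\right)^{-2/p}.
\]
This operator is norm-continuous in $(P,s)$. We claim that, if $\gamma$ and $\tau$ are small, then
\begin{equation}\label{e:step4}
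\|T_{P,s}-\sM_\rho^{1/2}\Pi\sM_\rho^{1/2}\|\leq\eps\qquad\forall P\in\mathcal P,\ s\geq0.
\end{equation}
By \eqref{e:range}, it is enough to show that
\[
\|\Pi\eta\|^2\leq\langle\sE_\sigma^{-1}\eta,\eta\rangle\leq\|\Pi\eta\|^2+\eps
\]
for all $\eta$ in the compact set $\mathcal B=\{K^*f\colon\|f\|^2\leq1+\max_P\max_M\rho_P\}$, which does not depend on $\gamma$, $\tau$ or $s$.

Since $\sigma\leq1$ on $\Sigma$, the first inequality follows by taking $\alpha=\Pi\eta$ in \eqref{e:dual}. For the second, note that the orthogonal complement of $\mathcal X$ among all $L^2$ forms is the closure of the sum of $\cH^\perp$ and the space of forms vanishing on $\Sigma$. Therefore
\[
\|\Pi\eta\|^2=\inf_{\nu\in\cH^\perp}\int_\Sigma|\eta+\nu|^2\,dV.
\]
As $\mathcal B$ is compact, finitely many smooth forms $\nu\in\cH^\perp$ suffice to attain this infimum within $\eps/3$ for all $\eta\in\mathcal B$. By \eqref{e:gbounds},
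\[
\sigma^{-1}\leq\chi_\gamma+\frac\tau{|w|},\qquad\chi_\gamma:=\left(1+\gamma^{-p}\delta\rho_*\right)^{-2/p},
\]
and $\chi_\gamma$ decreases to $\mathbf 1_\Sigma$ as $\gamma\to0$. With the appropriate $\nu$, \eqref{e:dual} gives
\[
\langle\sE_\sigma^{-1}\eta,\eta\rangle\leq\|\Pi\eta\|^2+\frac\eps3+\int_{M\setminus\Sigma}\chi_\gamma|\eta+\nu|^2\,dV+\tau\int_M\frac{|\eta+\nu|^2}{|w|}\,dV.
\]
The first integral tends to zero with $\gamma$, uniformly on the compact set $\mathcal B$. The second is bounded on $\mathcal B$, by Lemma \ref{lem:peak}. This proves \eqref{e:step4}.

The volume is
\[
\Vol(\theta_{P,s})=\gamma^{2n+2}\int_M|g_{s,\tau}|^{n+1}\rho\,dV.
\]
We fix $\gamma$ and $\tau$ so small that \eqref{e:step3} and \eqref{e:step4} hold and that $\Vol(\theta_{P,0})<v$ for all $P$. Since $\rho\geq\gamma^p$, by \eqref{e:gbounds} there is $s_1>0$ such that $\Vol(\theta_{P,s_1})>v$ for all $P$.\medskip

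\noindent\textit{Step 5: removing the error.} Put $J=\sM_\rho^{1/2}\Pi$, so that $\|J^*J-UPU^*\|\leq4\eps$ by \eqref{e:step3}. The map $V=JU(U^*J^*JU)^{-1/2}$ is an isometry of $\mathbb{C}^k$ into $\cH$ depending continuously on $P$, and
\[
JJ^*=V(U^*J^*JU)V^*+J(1-UU^*)J^*.
\]
The first term is within $4\eps$ of $VPV^*$, and the second has norm at most $4\eps$. By \eqref{e:step4},
\[
\|T_{P,s}-VPV^*\|\leq9\eps.
\]
Thus, for small $\eps$, the operator $T_{P,s}$ has $k$ eigenvalues within $9\eps$ of those of $P$, and the rest of its spectrum lies in $[0,9\eps]$. The spectral projection $\Pi'$ for these $k$ eigenvalues is continuous in $(P,s)$, and $\Pi'=VV^*+O(\eps)$. Put $V'=\Pi'V(V^*\Pi'V)^{-1/2}$. The Hermitian matrix
\[
\Phi(P,s)=V'^*\,T_{P,s}\,V'
\]
is continuous in $(P,s)$, and its eigenvalues are $1/\lambda_j(\theta_{P,s})$, $1\leq j\leq k$. Moreover, $\Phi(P,s)=P+O(\eps)$, with a constant depending only on $\mathcal P$.

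Consider the continuous map
\[
(P,s)\longmapsto\big(\Phi(P,s)-P_0,\ \Vol(\theta_{P,s})-v\big)
\]
on the box $\mathcal P\times[0,s_1]\subset\mathbb{R}^{k^2+1}$. If $\eps$ is small compared with the side of $\mathcal P$, then each of its components has opposite signs on the corresponding pair of opposite faces. By the Poincar\'e--Miranda theorem, the map has a zero. At this zero, the structure $\theta=\theta_{P,s}$ has volume $v$ and first positive eigenvalues $\mu_1,\dots,\mu_k$, and $\lambda_{k+1}(\theta)\geq1/(9\eps)>\mu$. This proves Theorem \ref{thm:prescribe}.\qed

\end{document}
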